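\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Jac}{\mathcal J}

\begin{document}

\title{On the Triple-Cut for Arbitrary Propagators\\ and Exact One-Loop Reduction on the Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extraction of triangle and box coefficients from the triple-cut is extended from Lorentz-invariant propagators to arbitrary polynomial or trigonometric ones. The cut is then a curve of any genus, and the coefficients are given by residues. This yields a reduction of one-loop lattice amplitudes which is exact in the lattice spacing. For a class of actions containing Wilson gluons and quarks, in any dimension $d\ge2$, we count the master integrals with two or more propagators. We prove that they are linearly independent, and that the real triple-cut, defined as a difference of two double-cuts, detects every triangle. For nearest-neighbour propagators in four dimensions the triple-cut has genus 17, and we give its 45 triangles, the 15 boxes, and their coefficients explicitly.
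\end{abstract}

\section{Introduction}

One-loop amplitudes are commonly computed by expanding them in master integrals (MI) and reading the coefficients off their cuts. This is the unitarity method of Bern, Dixon, Dunbar and Kosower \cite{BDDK}. Britto, Cachazo and Feng showed that the quadruple-cut gives the boxes \cite{BCF}. Mastrolia obtained triangles and boxes from the triple-cut \cite{M}. He wrote it as a difference of two double-cuts, and evaluated it in four dimensions at a fixed value of the extra-dimensional scale $\mu^2$.

For relativistic propagators the problem has since been solved completely. Ossola, Papadopoulos and Pittau performed the reduction at the level of the integrand \cite{OPP}. Forde expressed the triangle coefficient through the expansion of the triple-cut at infinity \cite{Forde}. These methods were carried to $D$ dimensions and to higher rank in \cite{Ddim}. Generating functions now give the coefficients for any rank, propagator powers and dimension \cite{GF}.

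All these formulas use the fact that two inverse propagators differ by a linear function of the loop momentum, so that the triple-cut is a conic. This fails when the fields have different light cones, and it fails on the lattice. There, reductions to MI are known for integrals without external momenta \cite{Tad}. Becher and Melnikov pointed out that lattice propagators do not admit the Passarino--Veltman reduction, and expanded around the continuum limit instead \cite{BM}. To our knowledge no reduction is available at finite spacing and finite momenta.

In this letter we remove the restriction on the propagators. There are three results.
\begin{itemize}
\item For arbitrary propagators in four dimensions, the triple-cut gives all triangle and box coefficients by residues (Theorem~\ref{th:cut}). The case of genus zero reproduces \cite{M,Forde}.
\item For regular lattice actions in $d$ dimensions we find the exact number of MI with $k\ge2$ propagators, and prove that there is no further linear relation among them (Theorem~\ref{th:count}). The proof shows that the real cuts lose no information.
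\item For nearest-neighbour propagators we construct the triangles and boxes, and extract their coefficients by solving triangular linear systems (Sec.~\ref{sec:nn}).
\end{itemize}

Several of the tools come from multi-loop work in the continuum. Total derivatives which do not raise propagator powers were developed in \cite{IBP}. S{\o}gaard, Zhang and Georgoudis reduced maximal cuts on elliptic and hyperelliptic curves \cite{Curves}. Our residue pairing is the untwisted form of the intersection numbers of Mastrolia and Mizera \cite{MM}. Euler characteristics were used to count MI with generic exponents in \cite{Euler}. In our problem the exponents are integers and the contour is the Brillouin zone. The Euler characteristic then overcounts, and the independence of the actual integrals needs a proof.

We begin by recalling how cuts classify integrands, in a form which does not depend on the propagators.

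\section{Multiple-Cut}\label{sec:multi}

Let the loop momentum $\ell$ have $d$ components. For a continuous component put $e_\mu=d\ell_\mu$. For a lattice component, in units of the spacing, put $z_\mu=e^{i\ell_\mu}$ and $e_\mu=dz_\mu/z_\mu$. The complexified loop momentum lives on $G=\C^a\times(\C^*)^{d-a}$, with volume form $\vol=e_1\wedge\dots\wedge e_d$. A \emph{polynomial} will mean a polynomial in the continuous $\ell_\mu$ and in the $z_\mu^{\pm1}$. We consider integrands
\begin{equation}
F=\frac{N}{D_1\cdots D_n},\qquad D_i=M_i-E_i(\ell),
\end{equation}
with arbitrary polynomials $N$ and $E_i$. We call the constants $M_i$ the masses.

For a set $J$ of $k$ propagators write $D_J=\prod_{j\in J}D_j$ and $dD_J=\bigwedge_{j\in J}dD_j$. The cut is $X_J=\{D_j=0,\ j\in J\}\subset G$. We assume transversality:
\begin{quote}
(T) For $2\le k\le d$ the form $dD_J$ vanishes nowhere on $X_J$. For $k>d$ the cut is empty.
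\end{quote}
By Sard's theorem, (T) holds for generic masses, whatever the $E_i$ are. The cut is then smooth, of dimension $m=d-k$. Its phase-space form $\Omega_J$, defined by
\begin{equation}
\Omega_J\wedge dD_J=\vol ,
\end{equation}
has no zeros.

Let $\beta$ be an $(m-1)$-form with polynomial coefficients, and $\gamma$ an $m$-form with constant coefficients in the $e_\mu$. We call
\begin{equation}\label{null}
\tau\wedge\frac{dD_J}{D_J},\qquad \tau=d\beta+\gamma,
\end{equation}
a \emph{null integrand}. Since $\tau$ is closed, it is the total derivative of $\pm\log D_j\;\tau\wedge dD_{J\setminus j}/D_{J\setminus j}$. On the lattice, with $D_j>0$ on the Brillouin zone, it therefore integrates to zero. In continuous directions one needs, as in any reduction by parts, a regularisation which discards total derivatives.

Let $V_J$ be the space of forms $N\Omega_J$ on $X_J$, modulo the restrictions of the forms $\tau$. On a smooth affine variety, polynomial forms compute the cohomology \cite{Gr}. The constant forms span $H^m(G)$. Hence
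\begin{equation}\label{VJ}
V_J=H^m(X_J)\big/\operatorname{im}H^m(G),\qquad \nu_J=\dim V_J<\infty .
\end{equation}
Choose numerators $N_{J,a}$ whose classes are a basis of $V_J$. The MI are the integrals of $N_{J,a}/D_J$. Every integrand can be written as
\begin{equation}\label{deco}
F=\sum_{2\le|J|\le d}\ \sum_{a=1}^{\nu_J}c_{J,a}\frac{N_{J,a}}{D_J}+\text{null}+\text{tadpoles},
\end{equation}
where the tadpoles have at most one denominator.

To see this, note that any $d+1$ denominators satisfy $1=\sum C_jD_j$ with polynomial $C_j$, by (T) and the Nullstellensatz. This leaves terms $N/D_J$ with $|J|\le d$. For such a term, $(N-\sum_ac_aN_{J,a})\Omega_J=\tau$ on $X_J$ for suitable $c_a$ and $\tau$. Write $\tau\wedge dD_J=N_\tau\vol$, so that $\tau=N_\tau\Omega_J$ on $X_J$. Then $N-\sum_ac_aN_{J,a}-N_\tau$ vanishes on $X_J$. By (T) it is a combination of the $D_j$, $j\in J$, and gives terms with fewer denominators. Induction on $|J|$ proves (\ref{deco}).

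The argument works over the field of rational functions of the kinematics. The $c_{J,a}$ are therefore rational when the $N_{J,a}$ are.

\section{Triple-Cut}\label{sec:triple}

In this section $d=4$ and $|J|=3$. The triple-cut of $F$ is the one-form
\begin{equation}
\Theta_J=F\,D_J\,\Omega_J\big|_{X_J}.
\end{equation}
For an amplitude, $FD_J$ is the product of the three trees joined by the cut propagators. We complete the curve $X_J$ to a compact Riemann surface by adding punctures $P_\sigma$.

\subsection{Box Coefficients}

Let $L=J\cup\{l\}$ and $dD_L=\Jac_L\vol$, with $l$ ordered first. The cut $X_L$ is a finite set, and the only null numerator is $\Jac_L$. Thus $\Jac_L$ and the $N_{L,a}$ are a basis of the functions on $X_L$. The box terms of (\ref{deco}) have the numerator
\begin{equation}
\Delta_L=c_{L,0}\,\Jac_L+\sum_ac_{L,a}N_{L,a},
\end{equation}
which we take to be zero if $X_L$ is empty. Multiplying (\ref{deco}) by $D_L$ gives $\Delta_L=FD_L$ on $X_L$. On $X_J$ we have $dD_l=\Jac_L\Omega_J$, so
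\begin{equation}\label{box}
\Delta_L(x)=\Jac_L(x)\,\Res_x\Theta_J,\qquad x\in X_L .
\end{equation}
This is an invertible linear system for the box coefficients.

\subsection{Triangle Coefficients}

Now multiply (\ref{deco}) by $D_J$ and restrict to $X_J$. Terms which lack one of the cut denominators vanish, and we obtain
\begin{equation}\label{hat}
\widehat\Theta_J\equiv\Theta_J-\sum_{l\notin J}\frac{\Delta_{J\cup l}}{D_l}\,\Omega_J
=\sum_ac_{J,a}N_{J,a}\Omega_J+d\beta+\gamma .
\end{equation}
It remains to remove $d\beta+\gamma$.

A \emph{projector} $\Psi$ consists of a polynomial one-form $\psi$ on $X_J$ with no residue at any puncture, together with a local primitive $\Psi_\sigma$ of $\psi$ at each puncture. For a polynomial one-form $\varphi$ define
\begin{equation}
\langle\Psi,\varphi\rangle=\sum_\sigma\Res_{P_\sigma}\Psi_\sigma\,\varphi .
\end{equation}
If $\varphi=d\beta$, this equals $-\sum_\sigma\Res\beta\psi$, which is zero by the residue theorem.

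Conversely, suppose that it vanishes for every $\Psi$. Taking $\psi=0$ and constant $\Psi_\sigma$ shows that $\varphi$ has no residues. On forms without residues the pairing is, by Riemann's bilinear relations, a non-zero multiple of the intersection form of the compact surface \cite{GH}. That form is non-degenerate, and every class has a representative with poles only at the punctures. Hence $\varphi$ is exact.

It follows that every linear functional on $H^1(X_J)$ is given by a projector. In particular there are projectors $\Psi_a$ with
\begin{equation}\label{dual}
\langle\Psi_a,N_{J,b}\Omega_J\rangle=\delta_{ab},\qquad\langle\Psi_a,e_\mu\rangle=0 .
\end{equation}
Applying them to (\ref{hat}) proves the following.

\begin{theorem}\label{th:cut}
For any propagators satisfying {\rm(T)} and any numerator, the box coefficients in {\rm(\ref{deco})} are given by {\rm(\ref{box})}, and the triangle coefficients are
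\begin{equation}\label{main}
c_{J,a}=\sum_\sigma\Res_{P_\sigma}\Psi_{a,\sigma}\Big(\Theta_J-\sum_{l\notin J}\frac{\Delta_{J\cup l}}{D_l}\,\Omega_J\Big).
\end{equation}
\end{theorem}

The projectors depend only on the three cut propagators, and finding them is a finite problem. Take a component of genus $g$ with $s$ punctures, and $r\ge0$ with $rs>2g-2$. By Riemann--Roch, the forms with poles of order at most $r+1$ have dimension $g-1+(r+1)s$. The exact ones among them have dimension $rs-g$. The difference is $2g+s-1=\dim H^1$. Both the numerators and the $\psi$ may therefore be taken from this space.

\subsection{Extra Dimensions}

Suppose that further components of the loop momentum enter the denominators only through a common shift $M_i\to M_i+\mu^2$. This is the case in dimensional regularisation, and for nearest-neighbour lattices with four-dimensional external momenta. For generic masses, (T) holds at all but finitely many $\mu^2$. Theorem~\ref{th:cut} then applies at fixed extra components, and the integration over them is done last, as in \cite{M}.

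\section{Real Cuts and the Number of Master Integrals}

From now on, except in Sec.~\ref{sec:cont}, all $d\ge2$ directions are on the lattice, and $G=T=(\C^*)^d$. The propagators are
\begin{equation}
E_i(z)=f_i(w_iz),\qquad w_{i\mu}=e^{ip_{i\mu}},
\end{equation}
where $p_i$ is the momentum offset and the product $w_iz$ is taken componentwise. The Laurent polynomial $f_i$ is real on the Brillouin zone $|z_\mu|=1$. Its Newton polytope $P_i$, the convex hull of its exponents, is thus symmetric about the origin. We call $f_i$ \emph{regular} if:
\begin{itemize}
\item[(R1)] $P_i$ has dimension $d$, and for each proper face $Q$ the sum $f_{i,Q}$ of the terms lying on $Q$ has no critical point in $T$;
\item[(R2)] on the Brillouin zone $f_i$ attains its maximum at a single point, with non-degenerate Hessian.
\end{itemize}
Both conditions are verified for gluons and Wilson quarks in Sec.~\ref{sec:ex}.

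When the masses lie inside the band, the cut has real points, and one can define
\begin{equation}
\rho_J[N]=\int_{-\pi}^{\pi}\frac{d^d\ell}{(2\pi)^d}\,N\prod_{j\in J}\delta(D_j).
\end{equation}
For three propagators this is the prescription of \cite{M}:
\begin{equation}
\rho_{123}=\frac{{\cal M}^--{\cal M}^+}{2\pi i},\qquad
{\cal M}^\pm=\int_{-\pi}^{\pi}\frac{d^d\ell}{(2\pi)^d}\,\frac{N\,\delta(D_1)\delta(D_2)}{D_3\pm i0}.
\end{equation}
Let $\MV$ be the mixed volume, normalised so that $\MV(P,\dots,P)$ is $d!$ times the volume of $P$. We write $P[n]$ for $n$ copies of $P$.

\begin{theorem}\label{th:count}
Let the $f_i$ be regular, and let $J=\{1,\dots,k\}$ be any set of $2\le k\le d$ propagators.

{\rm(a)} For arbitrary masses and generic momenta, {\rm(T)} holds and
\begin{equation}\label{nu}
\nu_J=\sum_{\substack{n_1+\dots+n_k=d\\ n_j\ge1}}\MV(P_1[n_1],\dots,P_k[n_k])-\binom{d-1}{k-1}.
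\end{equation}

{\rm(b)} Let $N$ depend polynomially on the masses and on the $w_i^{\pm1}$. If $\rho_J[N]$ vanishes for all real masses and momenta, then the class of $N\Omega_J$ in $V_J$ is zero at generic kinematics.

{\rm(c)} The MI of all sectors with $2\le|J|\le d$ are linearly independent, modulo tadpoles, over the rational functions of the $M_i$ and $w_i$.
\end{theorem}

\subsection{Counting}

Put $\theta_\mu=z_\mu\partial/\partial z_\mu$ and $\xi_i=(\theta_1f_i,\dots,\theta_df_i)$.

\begin{lemma}\label{lem:gauss}
The map $\xi_i:T\to\C^d$ is finite and flat. The general fibre of the induced rational map $[\xi_i]$ from $T$ to $\PP^{d-1}$ is irreducible.
\end{lemma}

\begin{proof}
Consider an arc $z_\mu=c_\mu t^{u_\mu}(1+O(t))$, with $u\neq0$, which leaves $T$ as $t\to0$. Let $Q$ be the face of $P_i$ on which the linear form $u$ is minimal. The minimum is negative. If $\xi_i$ stayed bounded, its leading terms would give $\theta_\mu f_{i,Q}(c)=0$ for all $\mu$, contrary to (R1). So $\xi_i$ is proper, hence finite. It is flat because both spaces are smooth of dimension $d$.

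By (R2), $\xi_i$ has a simple zero. After blowing up that point, $[\xi_i]$ extends to the exceptional divisor and maps it isomorphically onto $\PP^{d-1}$. The generic fibre is irreducible over the function field of $\PP^{d-1}$, because $T$ is irreducible. The exceptional divisor provides a smooth rational point on it. Such a variety is geometrically irreducible.
\end{proof}

By the lemma, each hypersurface $f_i=M_i$ has finitely many singular points. The momenta translate these hypersurfaces independently in $T$. Generic translates of smooth subvarieties of a group meet transversally \cite{Kl}. For $k\ge2$ the singular points are missed, so (T) holds. By (R1), the same argument applies to the face polynomials in every direction $u\ne0$. Thus $X_J$ is a non-degenerate complete intersection in the sense of Khovanskii.

We use two facts about a non-degenerate complete intersection $X\subset T$ of dimension $m$, whose Newton polytopes all have dimension $d$.
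\begin{itemize}
\item The number $(-1)^m\chi(X)$ equals the sum of mixed volumes in (\ref{nu}) \cite{Kh}.
\item The restriction $H^i(T)\to H^i(X)$ is bijective for $i<m$ and injective for $i=m$ \cite{DK}.
\end{itemize}
Since $X_J$ is affine, it has no cohomology above degree $m$. With (\ref{VJ}) we get
\begin{equation}
(-1)^m\chi(X_J)=\nu_J+\sum_{i=0}^m(-1)^{m-i}\binom di=\nu_J+\binom{d-1}{m}.
\end{equation}
As $m=d-k$, this proves (a).

\subsection{The Pinch Locus}

The cut is singular where the $dE_j$ are linearly dependent. The main step towards (b) is that these pinches form a single family, although the momenta only translate the propagators.

\begin{lemma}\label{lem:Z}
The variety
\begin{equation}
Z=\Big\{(\alpha,z,w)\in\PP^{k-1}\times T\times T^k:\ \sum_j\alpha_j\,dE_j(z)=0\Big\}
\end{equation}
is irreducible, of dimension $k-1+kd$.
\end{lemma}

\begin{proof}
In the variables $x_j=w_jz$ we have $Z=T\times Z'$, where $Z'$ is defined by $\sum\alpha_j\xi_j(x_j)=0$. The variety
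\[
B=\Big\{(\alpha,y_1,\dots,y_k):\ y_j\in\C^d,\ \sum\alpha_jy_j=0\Big\}
\]
is a vector bundle of rank $(k-1)d$ over $\PP^{k-1}$. By Lemma~\ref{lem:gauss}, the map $Z'\to B$ given by $y_j=\xi_j(x_j)$ is finite and flat. This gives the dimension, and shows that every component of $Z'$ dominates $B$.

We may therefore restrict to the dense open set where all $\alpha_j$ and $y_j$ are non-zero and the $y_j$ obey only one linear relation. There the $x_j$ determine $\alpha$. Map this set to the irreducible variety of linearly dependent $k$-tuples $([y_1],\dots,[y_k])$ in $\PP^{d-1}$. Every component dominates that variety. In a general dependent tuple each entry is a general point. The fibre over it is thus a product of $k$ irreducible fibres of the maps $[\xi_j]$. Hence $Z'$ is irreducible.
\end{proof}

Let $Z^\circ\subset Z$ be the Zariski-open set where three conditions hold: $\alpha_1\ne0$; the forms $dE_2,\dots,dE_k$ are independent at $z$; and $z$ is a non-degenerate critical point of $E_1$ on
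\begin{equation}
Y=\{E_j=M_j,\ j\ge2\},\qquad M_j=E_j(z).
\end{equation}
By the implicit function theorem $Z^\circ$ is a manifold, with local coordinates $(M_2,\dots,M_k,w)$. We show below that it is not empty, so by Lemma~\ref{lem:Z} it is connected. Its complement has smaller dimension than the space of these coordinates. For generic $(M_2,\dots,M_k,w)$, therefore, every critical point of $E_1$ on $Y$ belongs to $Z^\circ$.

\subsection{Vanishing Spheres}

We prove (b). Replacing each $M_j$ in $N$ by $E_j$, for $j\in J$, changes neither the cut nor the class. We may thus assume that $N$ does not depend on these masses. Parameters of other propagators are held fixed.

Near $\zeta\in Z^\circ$, the Morse lemma gives coordinates $y$ on $Y$ with $E_1=E_1(z)-\sum_{i=1}^{m+1}y_i^2$. For $M_1=E_1(z)-\delta$ and small $\delta$, the cut contains a vanishing sphere $S_{\zeta,\delta}$. Taylor expansion in $y$ gives a convergent series,
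\begin{equation}\label{per}
\int_{S_{\zeta,\delta}}N\Omega_J=\delta^{(m-1)/2}\sum_{r\ge0}a_r(\zeta)\,\delta^r .
\end{equation}
The $a_r$ are holomorphic on $Z^\circ$, up to a common sign.

Choose real momenta such that $dE_2,\dots,dE_k$ are independent at the maximum of $E_1$. This is possible because the $\xi_j$ are dominant. For real $\alpha$ near $(1,0,\dots,0)$, the function $W=\sum\alpha_jE_j$ has a unique maximum $z_\alpha$ on the Brillouin zone, and it is non-degenerate. So $\zeta=(\alpha,z_\alpha,w)$ lies in $Z^\circ$.

Normalise $\alpha_1=1$, and take $M_j=E_j(z_\alpha)$ for $j\ge2$ and $M_1=E_1(z_\alpha)-\delta$ with $\delta>0$ small. On the real cut $W=\max W-\delta$. The whole real cut therefore lies near $z_\alpha$, and it is exactly the sphere $S_{\zeta,\delta}$. Hence (\ref{per}) is a non-zero constant times $\rho_J[N]$, and vanishes by hypothesis.

Near such a point, $(\alpha_2,\dots,\alpha_k,p)$ are holomorphic coordinates on $Z$. The $a_r$ vanish for all nearby real values of them, hence on an open set. Since $Z^\circ$ is connected, they vanish identically. Thus $N\Omega_J$ has zero period on \emph{every} vanishing sphere. The periods remain zero when the spheres are transported to any regular value of $M_1$, because they are analytic in $M_1$.

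It remains to identify the span of these spheres. Fix generic $(M_2,\dots,M_k,w)$. Take a smooth projective toric compactification of $T$ whose fan refines the normal fans of the $P_j$. By non-degeneracy, the closures of $Y$ and of the fibres $Y\cap\{E_1=t\}$ are smooth near the boundary and transverse to its strata \cite{Kh}. The constant term lies on no proper face, so the closed fibres meet the boundary in a set independent of $t$. They form a proper family which is locally trivial near the boundary.

Lefschetz's argument \cite{La} therefore applies. Up to homotopy, $Y$ is a regular fibre $X_J$ with one $(m+1)$-cell attached along the vanishing sphere of each critical point. So these spheres span the kernel of $H_m(X_J)\to H_m(Y)$. Moreover $H_m(Y)=H_m(T)$ by \cite{DK}, since $\dim Y=m+1$. A class which vanishes on the kernel of $H_m(X_J)\to H_m(T)$ comes from $H^m(T)$, and is zero in $V_J$. This proves (b).

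\subsection{Independence}

Suppose that $\sum r_{J,a}\int N_{J,a}/D_J$ is a combination of tadpoles, and clear all denominators in the kinematics. If some $r_{J,a}$ is non-zero, choose such a $J$ maximal under inclusion. Put $N=\sum_ar_{J,a}N_{J,a}$, and let $\widetilde N$ result from the substitution $M_j\to E_j$ for $j\in J$.

Expand the relation at large $M_j$, $j\in J$, and keep the terms in which all these masses have negative powers. Every other sector in the relation, and every tadpole, is polynomial in at least one of them, and drops out. The contribution of $N-\widetilde N$ drops out too, since this difference is a combination of the $D_j$. We are left with
\begin{equation}
\int_{-\pi}^{\pi}d^d\ell\;\widetilde N\prod_{j\in J}E_j^{\,n_j}=0\qquad\text{for all }n_j\ge0 .
\end{equation}
These are the moments of $\rho_J[\widetilde N]=\rho_J[N]$, viewed as a measure in the masses. It has compact support, so it vanishes by the Weierstrass theorem. By (b), the class of $N\Omega_J$ is zero. Since the $N_{J,a}$ are a basis, all $r_{J,a}$ vanish. This contradiction proves (c).\hfill$\square$

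Part (a) allows massless propagators, $M_i=\max f_i$. For $d=4$ and distinct momenta the integrals then converge. The null integrands still integrate to zero, by dominated convergence from larger masses. So (\ref{deco}) and Theorem~\ref{th:cut} apply without an infrared regulator.

\section{Examples}\label{sec:ex}

We first recover the relativistic case, and then treat the two standard lattice propagators. Throughout, $d=4$ unless stated otherwise.

\subsection{Continuum Triangle}\label{sec:cont}

For $D_i=(\ell+p_i)^2-m_i^2-\mu^2$ the triple-cut is the conic
\begin{equation}
\ell=\ell_\parallel+t\,n_++\frac{\kappa}{t}\,n_- ,
\end{equation}
where $n_\pm$ are the null transverse vectors and $\Omega_J\propto dt/t$. Here $g=0$, $s=2$ and $\nu_J=1$. With $\Omega_J$ normalised to $dt/t$, the projector has $\psi=0$, and equals $+\frac12$ at $t=0$ and $-\frac12$ at $t=\infty$.

The boxes drop out of (\ref{main}). Indeed the scalar box has no residue at the punctures, and $dD_l/D_l$ has residue $-1$ at both. Thus $c_J$ is the average of the $t^0$ terms of $FD_J$ at the two punctures, which is Forde's formula \cite{Forde}.

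The linear triangle of \cite{M} has numerator $\mu^2\langle1|\ell|2]$ and $\ell_\parallel=k_3$. We get $c_J=\mu^2\langle1|3|2]$, in agreement with that paper.

If the three propagators are instead general quadrics, the cut has $g=5$ and $s=8$. Then (\ref{main}) gives the coefficients of 17 triangles.

\subsection{Nearest-Neighbour Propagators}\label{sec:nn}

Scalars, ghosts and Feynman-gauge gluons of the plaquette action have
\begin{equation}
f=\sum_\mu(z_\mu+z_\mu^{-1}),\qquad M=2d+m^2 .
\end{equation}
The polytope is $P=\{\sum|x_\mu|\le1\}$. The exponents on each proper face are linearly independent, which gives (R1), and (R2) is clear. Since $\MV(P[d])=2^d$, in any dimension
\begin{equation}
\nu_J=(2^d-1)\binom{d-1}{k-1}.
\end{equation}
For $d=4$ there are 45 bubbles, 45 triangles and 15 boxes. We now construct the last two sets.

\medskip\noindent{\bf $\bullet$ Numerators}

\noindent
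Give $z^n$ the degree $\sum|n_\mu|$. For $S\subset\{1,2,3,4\}$ put $z^S=\prod_{\mu\in S}z_\mu$. For four momenta and $\sigma\in\{\pm1\}^4$, the analogue of the Gram determinant is
\begin{equation}
{\cal G}_\sigma=\det\big(w_{i\mu}^{\sigma_\mu}\big).
\end{equation}
We assume that these determinants and their $3\times3$ minors are non-zero, as they are for generic momenta.

The associated graded ring of the polynomials is $\C[x,y]/(x_\mu y_\mu)$, where $x_\mu$ and $y_\mu$ are the classes of $z_\mu$ and $z_\mu^{-1}$. This is the face ring of the boundary of $P$. Ordering the facets $\sigma$ by their number of plus signs gives a shelling, whose minimal new faces are the monomials $x^S$.

By the theorem of Kind and Kleinschmidt \cite{KK}, these monomials form a free basis over any four linear forms which are independent on every facet. For the leading parts of four propagators, that condition is ${\cal G}_\sigma\ne0$. Hence every numerator is uniquely
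\begin{equation}\label{free}
N=\sum_Sq_S(E_{i_1},\dots,E_{i_4})\,z^S,\qquad \deg N=\max_S(\deg q_S+|S|).
\end{equation}
For $J=\{1,2,3\}$ take as the fourth function $\xi=E_0$, with an auxiliary generic momentum $p_0$. The functions on $X_J$ are then uniquely $\sum_Sq_S(\xi)z^S$, and $\xi$ is a covering of degree 16.

\medskip\noindent{\bf $\bullet$ Punctures}

\noindent
Put $t=1/\xi$ and $z_\mu^{\sigma_\mu}=v_\mu/t$. The cut conditions and the definition of $\xi$ become
\begin{equation}\label{punct}
\sum_\mu\Big(w_{i\mu}^{\sigma_\mu}v_\mu+\frac{t^2}{w_{i\mu}^{\sigma_\mu}v_\mu}\Big)=
\begin{cases}1,&i=0,\\ tM_i,&i=1,2,3.\end{cases}
\end{equation}
At $t=0$ this is a linear system with determinant ${\cal G}_\sigma$. Its solution $v^\sigma$ has non-zero components, and extends to a power series in $t$. This gives 16 punctures $P_\sigma$, and there are no others because the covering has degree 16.

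At $P_\sigma$ the function $z^S/\xi^{|S|}$ takes the value
\begin{equation}\label{tri}
u_S(\sigma)=\begin{cases}\prod_{\mu\in S}v^\sigma_\mu,&\text{if }\sigma_\mu=+1\text{ for all }\mu\in S,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
This $16\times16$ matrix is triangular and invertible. So the degree of a function on the cut is its largest pole order at the punctures. In particular a function without poles is constant, and the curve is connected.

Define $\Jac$ by $d\xi\wedge dD_J=\Jac\,\vol$. Then $\Omega_J=d\xi/\Jac$, and at $P_\sigma$
\begin{equation}
\Jac= j_\sigma\,\xi^4+O(\xi^3),\qquad j_\sigma=-{\cal G}_\sigma\prod_\mu\sigma_\mu v^\sigma_\mu\ne0 .
\end{equation}
Thus $\Omega_J$ has 16 double zeros, so $g=17$ and $\dim H^1(X_J)=49$. The form $N\Omega_J$ is holomorphic exactly when $\deg N\le2$. It has at most simple poles exactly when $\deg N\le3$.

\medskip\noindent{\bf $\bullet$ Boxes}

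\noindent
By (\ref{free}), the $z^S$ are a basis of the functions on the 16 points of $X_L$. The denominator $D_l$ has a simple pole at every puncture, because the Gram determinants of $L$ are non-zero. For $|S|\le3$, the form $z^S\Omega_J/D_l$ is therefore regular at the punctures. The residue theorem gives $\sum_{X_L}z^S/\Jac_L=0$. The same sum for the numerator $\Jac_L$ is 16.

Hence the 15 box numerators can be taken to be $z^S$ with $|S|\le3$. The null coefficient is $c_{L,0}=\frac1{16}\sum_{x\in X_L}\Res_x\Theta_J$, and (\ref{box}) gives the others.

\medskip\noindent{\bf $\bullet$ Triangles}

\noindent
We take three families of numerators.
\begin{enumerate}
\item The 17 monomials $\xi^jz^S$ with $j+|S|\le2$.
\item The 11 numerators $T_U$, for $U\subset\{1,2,3,4\}$ with $|U|\ge2$. Here $T_U$ is the combination of the $\xi^{3-|S|}z^S$, $|S|\le3$, for which $T_U\Omega_J$ has residue $\sigma^U=\prod_{\mu\in U}\sigma_\mu$ at $P_\sigma$.
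\item The 17 numerators $B_{S,j}=[\Jac z^S/\xi^j]_+$ with $2\le j\le|S|$. The bracket means that $\Jac z^S$ is expanded in the basis $z^{S'}$ over $\C[\xi]$, and negative powers of $\xi$ are dropped after the division.
\end{enumerate}
The $T_U$ exist and are unique. Indeed, by (\ref{tri}) the residue map is injective on those 15 monomials, so its image is the whole space of residues with zero sum. For $U=\{\mu\}$, the residues $\sigma_\mu$ are those of the null form $-dz_\mu/z_\mu$. The terms dropped from $B_{S,j}$ grow at most as $\xi^3$. Therefore $B_{S,j}\Omega_J=z^Sd\xi/\xi^j$ at each puncture, up to simple poles.

The coefficients are obtained from the Laurent series of $\varphi=\widehat\Theta_J$ in three steps.

\emph{Higher poles.} Suppose that the largest pole order is $n+1\ge2$. Solve the triangular system
\begin{equation}
\frac{\varphi}{\xi^{n-1}d\xi}\Big|_{P_\sigma}=\sum_Sb_S\,u_S(\sigma).
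\end{equation}
For $|S|\le n$ subtract the exact form $b_S\,d(\xi^{n-|S|}z^S)/n$. For $|S|>n$ subtract $b_SB_{S,|S|-n+1}\Omega_J$; then $b_S$ is the coefficient of that MI. The pole order drops by at least one, and the step is repeated.

\emph{Simple poles.} When only simple poles remain, the coefficient of $T_U$ is
\begin{equation}\label{walsh}
c_U=\frac1{16}\sum_\sigma\sigma^U\,\Res_{P_\sigma}\varphi .
\end{equation}
Subtract these terms, using $-dz_\mu/z_\mu$ for $|U|=1$. Equation (\ref{walsh}) is the lattice counterpart of the average over two solutions in Sec.~\ref{sec:cont}.

\emph{Holomorphic part.} What is left is $N\Omega_J$ with $\deg N\le2$. Its 17 coefficients follow from (\ref{tri}) at the orders $\xi^2$, $\xi$ and $1$.

The procedure shows that the 45 forms and the four $dz_\mu/z_\mu$ span $H^1(X_J)$. As this space has dimension 49, they are a basis. By Theorem~\ref{th:count}(c), no smaller set of triangles will do.

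As an illustration take $F=z_1z_2z_3/(D_1D_2D_3)$, and let $h=\det(w_{i\mu})_{i,\mu\le3}$. The triple-cut has poles only at $\sigma=(+,+,+,\pm)$. Cramer's rule in (\ref{punct}) gives ${\cal G}_\sigma v_4^\sigma=-h$ there, so the residues are
\begin{equation}
-\frac{v^\sigma_1v^\sigma_2v^\sigma_3}{j_\sigma}=-\frac{\sigma_4}{h}.
\end{equation}
They add up to zero and do not depend on $p_0$, as required. By (\ref{walsh}), $c_U=-1/(8h)$ if $4\in U$, and $c_U=0$ otherwise.

\subsection{Wilson Quarks}

With Wilson parameter $r=1$, bare mass $m\ge0$ and $c_\mu=\cos\ell_\mu$, the quark denominator is
\begin{align}
D&=\sum_\mu\sin^2\ell_\mu+\Big(m+\sum_\mu(1-c_\mu)\Big)^2\nonumber\\
&=4+(m+4)^2-2(m+4)\sum_\mu c_\mu+2\sum_{\mu<\nu}c_\mu c_\nu .
\end{align}
The first line shows that (R2) holds, with $D=m^2+(1+m)\ell^2+\dots$ at its only global minimum. The second shows that the polytope is the 24-cell $P'=\{\sum|x_\mu|\le2,\ |x_\mu|\le1\}$.

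Up to symmetries and constant factors, the facet polynomials are
\begin{equation}
\sum_{\mu<\nu}z_\mu z_\nu,\qquad z_1\Big(\sum_{\nu\neq1}(z_\nu+z_\nu^{-1})-2(m+4)\Big).
\end{equation}
The first has no critical point in $T$. The second has one only if $m+4\in\{\pm1,\pm3\}$, which is excluded. The lower faces carry linearly independent exponents. So (R1) holds.

The Minkowski sum $aP+bP'$ is $\{\sum|x_\mu|\le a+2b,\ |x_\mu|\le a+b\}$. In each orthant it is a simplex with four corners of size $b$ removed, so its normalised volume is $16[(a+2b)^4-4b^4]$. It follows that
\begin{equation}
\MV(P[4-q],P'[q])=16,\ 32,\ 64,\ 128,\ 192\qquad(q=0,\dots,4).
\end{equation}
Equation (\ref{nu}) then gives the number of MI in a sector with $q$ quark lines, the other lines being gluons:
\begin{center}
\begin{tabular}{l|ccccc}
$q$&0&1&2&3&4\\ \hline
bubbles&45&221&573&&\\
triangles&45&125&317&573&\\
boxes&15&31&63&127&191
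\end{tabular}
\end{center}

\section{Conclusions}

We have extended the triple-cut extraction of triangle and box coefficients to arbitrary polynomial and trigonometric propagators. The conic of the relativistic case becomes a curve of higher genus, and the coefficients are still residues at its poles and punctures.

On the lattice this gives a reduction to a finite basis, with no expansion in the spacing. For regular actions the size of the basis is fixed by mixed volumes, and the basis is minimal. The real cut, obtained as a difference of $\pm i0$ prescriptions, distinguishes all its elements.

We have considered simple propagators and generic momenta only. Independence is proved with the constants $M_i$ as free variables. At special values, such as equal or vanishing masses, the MI still span but may obey further relations. For the bubbles we have established the basis and the uniqueness of the coefficients. A residue formula for them, which would involve the cut surface, is left open.

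\end{document}
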